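\documentclass[prl,twocolumn,amsmath,amssymb,nobibnotes,nofootinbib]{revtex4}

\usepackage{bm}

\begin{document}

\title{Hartle-Hawking no-boundary proposal in generalized dRGT massive gravity:\\
Making long inflation the most probable history with a light graviton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The no-boundary wavefunction of Einstein gravity favors short inflation.
Sasaki, Yeom and Zhang argued that dRGT massive gravity reverses this
preference if the graviton mass exceeds about $10^{12}$~GeV in the early
universe. We show that their peak lies where the St\"uckelberg time is
imaginary, and that it is absent from the probabilities of classical
histories for any mass and any inflaton potential. We then obtain a peak in
those probabilities by adding a small potential for the St\"uckelberg time.
Each history acquires a factor $e^{-\kappa/H}$, where $H$ is the Hubble
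parameter when the universe reaches the radius $1/F$ of the fiducial de Sitter
metric. The constant $\kappa$ can be kept finite as the graviton mass goes to
zero. The most probable inflationary history then has at least
$\ln(H/F)-O(1)$ $e$-folds, about 130 for high-scale inflation, whenever the
inflaton potential allows that many. For the Starobinsky potential we find the
position and width of the peak. The graviton stays lighter than the Hubble
scale, so no mechanism is needed to trigger its mass. In the test-field limit
its helicity-0 and helicity-1 modes have no ghost or gradient instability and
are born in their ground state.
\end{abstract}

\maketitle

\section{Introduction}

In quantum cosmology the initial conditions for inflation follow from a choice
of solution of the Wheeler-DeWitt equation~\cite{DeWitt}. The
\textit{no-boundary proposal} of Hartle and Hawking~\cite{HH} makes this choice
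by summing over regular compact geometries that end on a given 3-geometry. We
set $8\pi G=1$ and consider $O(4)$-symmetric metrics,
\begin{equation}
ds^2=-dt^2+a^2(t)\,d\Omega_3^2\,,\qquad H^2\equiv\frac{\dot a^2+1}{a^2}\,.
\end{equation}
In the steepest-descent approximation $\Psi\simeq e^{iS}+\mathrm{c.c.}$, where
$S$ is the action of a regular solution along a contour in complex $t$. The
contour starts at a pole, where $a=0$ and $\dot a=i$. It ends where $a$ and the
inflaton $\phi$ take prescribed real values. Once the solution has become real
and Lorentzian, $\mathrm{Im}\,S$ is constant along it, and
\begin{equation}
\ln P=-2\,\mathrm{Im}\,S
\end{equation}
gives the relative probability of that classical history~\cite{HHH}.

For slow-roll inflation in Einstein gravity one has~\cite{HHH,Maldacena}
\begin{equation}
\ln P_{\rm GR}\simeq\frac{8\pi^2}{H_*^2}\,,
\label{PGR}
\end{equation}
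where $H_*$ is the value of $H$ at $aH=1$. Afterwards the imaginary part of the
solution decays as $(aH)^{-3}$. A smaller $H_*$ means fewer $e$-folds, so
Eq.~(\ref{PGR}) predicts a small, strongly curved universe~\cite{Vilenkin}.
Proposed remedies include volume weighting~\cite{HHH}, many
fields~\cite{Hwang}, wormhole saddles~\cite{Betzios}, toroidal
topology~\cite{Godet} and a different normalization of
probabilities~\cite{Abdalla}.

Sasaki, Yeom and Zhang (SYZ)~\cite{SYZ} kept the standard saddle and measure
and changed the theory to the massive gravity of de Rham, Gabadadze and Tolley
(dRGT)~\cite{dRGT}. They found a peak at $H_*\sim m_g$, where $m_g$ is the
graviton mass parameter, and later extended the argument to
bigravity~\cite{ZSY}. Their scenario needs $m_g\gtrsim10^{12}$~GeV during
inflation, together with a mechanism, left open, that switches the mass off.
It also uses a branch of solutions on which three graviton polarizations have
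no kinetic term~\cite{GLM,DGM}.

Below we first show that this peak does not survive in the classical region.
We then construct a generalized dRGT model in which long inflation is the most
probable classical history, the graviton is always light, and all five
polarizations propagate.

\section{dRGT massive gravity}

We consider the action
\begin{eqnarray}
S&=&\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\phi)^2-V(\phi)-\mathcal V\right],
\\
\mathcal V&=&\sum_{n=0}^4\beta_n\,e_n(1-\mathcal K)+U(\varphi^0)\,.
\end{eqnarray}
Here $e_n$ are the elementary symmetric polynomials, $1-\mathcal K$ is the
principal square root of
$g^{\mu\sigma}G_{ab}\partial_\sigma\varphi^a\partial_\nu\varphi^b$, and
$\varphi^a$ are the St\"uckelberg fields. As in Ref.~\cite{SYZ}, the fiducial
metric $G_{ab}$ is de Sitter,
\begin{equation}
-(d\varphi^0)^2+b^2d\Omega_3^2\,,\qquad b=F^{-1}\cosh F\varphi^0\,.
\end{equation}
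For $U=0$ this is dRGT gravity. In unitary gauge $U$ only adds a term linear in
the lapse, so the Boulware-Deser ghost remains absent. Parameters that depend
on the St\"uckelberg fields were studied classically in
Refs.~\cite{Langlois,dRFT,KGK}.

We set $\varphi^0=f(t)$ and define
\begin{equation}
X=\frac ba\,,\qquad r=\dot f\,,\qquad s=\frac{db}{df}=\sqrt{F^2b^2-1}\,.
\end{equation}
We regard $U$ as a function of $s$ and write $U'=dU/ds$. On this ansatz
$\mathcal V=\rho+rW+U$, with
\begin{eqnarray}
\rho&=&\beta_0+3\beta_1X+3\beta_2X^2+\beta_3X^3\,,\nonumber\\
W&=&\beta_1+3\beta_2X+3\beta_3X^2+\beta_4X^3\,.
\end{eqnarray}
These satisfy $d\rho/dX=3W-X\,dW/dX=3J$, where
$J=\beta_1+2\beta_2X+\beta_3X^2$. The inflaton equation is the usual one.
Varying the lapse and $f$ gives
\begin{eqnarray}
3H^2&=&\tfrac12\dot\phi^2+V+U+\rho\,,\\
3J\,(\dot a-s)&=&aF^2b\,U'\,.
\label{Stu}
\end{eqnarray}
Regularity at the pole requires $r=X$, and hence $s=i$. We take the contour
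through the first quadrant of the $a$ plane. Then $s=i\sqrt{1-F^2b^2}$ for
$b<1/F$, and $s>0$ for $b>1/F$. The fiducial space has no real slice of radius
less than $1/F$, so a history can be classical only when $b>1/F$.

Let us first take $U=0$ and the branch $J=0$ used by SYZ. Then $X$ is constant
and $\rho$ can be absorbed into $V$. The fields $a$ and $\phi$ obey the
Einstein equations, and the only new term in the action is
\begin{equation}
-2\pi^2W\!\int\! a^3df=-\frac{2\pi^2W}{3X^3F^4}\left[(x^2+2)\,s-2i\right],
\end{equation}
where $x=Fb=XFa$ is evaluated at the end point. This integral was noted for
Euclidean bounces in Ref.~\cite{CDL}. It implies, for any $V$ and without the
slow-roll approximation,
\begin{eqnarray}
\ln P&=&\ln P_{\rm GR}-\frac{4\pi^2W}{3X^3F^4}\,\Omega(x)\,,
\label{nogo}\\
\Omega(x)&=&\left\{
\begin{array}{ll}
2-(2+x^2)\sqrt{1-x^2}\,, & x<1\,,\\
2\,, & x\ge1\,.
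\end{array}\right.\nonumber
\end{eqnarray}

Evaluating Eq.~(\ref{nogo}) at $a=1/H_*$ reproduces the result of SYZ, in whose
notation $W=m_g^2Y_\pm$ and $x=\alpha<1$. At that point, however, $f$ is still
imaginary and $P$ is not yet conserved. For $x\geq1$ the correction is the same
constant for all histories. Thus \textit{the relative probabilities of
classical histories on this branch are exactly those of Einstein gravity}. The
peak arose from comparing different histories at different values of $x$.

The same applies to the corresponding branch of bigravity~\cite{ZSY}. There the
action is a sum of two Einstein actions. Following both past their turning
points gives a sum of two Einstein exponents, with no lower cutoff on $H_*$.

\section{Sufficient $\bm e$-folding number for inflation}

The term $\int a^3df$ fails because it does not depend on how fast the universe
expands. The term $\int a^3U\,dt$ does. We choose
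\begin{eqnarray}
\mathcal V&=&m^2\left[e_3(\mathcal K)-e_4(\mathcal K)\right]+U\,,
\label{model}\\
U&=&u\,(\sigma^2+\sigma^3+\sigma^5)\,,\qquad\sigma=\frac{s}{\sqrt{2+s^2}}\,,
\label{U}
\end{eqnarray}
with $u>0$. This corresponds to $\beta_n=m^2(3,-2,1,0,-1)$, so that
\begin{eqnarray}
&&\rho=3m^2(X-1)^2\,,\qquad J=2m^2(X-1)\,,\nonumber\\
&&W=-m^2(X-1)^2(X+2)\,.
\end{eqnarray}
We restrict the St\"uckelberg time to the expanding half, $\varphi^0>0$.
Equivalently, we extend $U$ evenly as a function of $b$. This is part of the
definition of the model. The effect found below comes from the odd powers of
$s$, and an analytic extension to $\varphi^0<0$ would add mirror histories for
which it has the opposite sign.

The potential is bounded, and it is smooth at the pole. At $s=iz$ with
$0<z\le1$ we have $\sigma=i\zeta$ with $\zeta=z/\sqrt{2-z^2}\le1$, and
\begin{eqnarray}
\mathrm{Im}\,U&=&-u\,\zeta^3(1-\zeta^2)\,,\\
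dU/d\sigma&=&u\,(2i\zeta-3\zeta^2+5\zeta^4)\,.
\end{eqnarray}
Since $d\sigma/ds>0$ there, $U$ has three properties:

\noindent(i) $\mathrm{Im}\,U(iz)<0$ for $0<z<1$;

\noindent(ii) $U'(s)>0$ for $s>0$;

\noindent(iii) $0<\arg U'(iz)<\pi$, and $\arg U'(i)=\pi/4$.

\noindent They will control, respectively, the probability, the stability and
the initial state of the fluctuations.

Let $3H_\Lambda^2$ be the minimum of $V$, which we identify with the present
vacuum energy. We take
\begin{equation}
m=2F\,,\qquad F\ll H_\Lambda\,,\qquad u\ll F^2\,.
\label{par}
\end{equation}
Using $\dot a^2-s^2=a^2(H^2-F^2X^2)$, Eq.~(\ref{Stu}) becomes
\begin{equation}
X-1=\frac{F^2X(\dot a+s)\,U'}{6m^2(H^2-F^2X^2)}\,.
\label{X}
\end{equation}
On real solutions $H^2\geq H_\Lambda^2+m^2(X-1)^2$, so the last factor in the
denominator is at least $H_\Lambda^2-4F^2/3>0$. Hence there is no second branch
with $H=FX$. Since $Fb\,U'=O(u)$, we have
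\begin{equation}
X-1=O(\delta)\,,\qquad\delta\equiv\frac{uF}{m^2H}\ll\frac FH\,.
\end{equation}
The classical expansion is therefore that of Einstein gravity, up to relative
corrections $O(u/H^2)$.

We now compute the probability. The action is of first order in $f$, so $f$ is
not a boundary datum. We leave it free by adding the boundary term
$2\pi^2\int a^3W\,df$, taken at the final $a$ from $X=1$ to the final $f$. This
term is cubic in $X-1$. The action is then stationary at fixed final $a$ and
$\phi$, and we have exactly
\begin{equation}
u\,\frac{\partial S}{\partial u}=-2\pi^2\int dt\,a^3U\,.
\label{HF}
\end{equation}
We put the final surface at $Fa=2$, beyond which the equations are real and $P$
is conserved. We keep the contour away from the turning point at $b\simeq1/F$.
The integral in Eq.~(\ref{HF}) is then of order $u/(F^3H)$, with $H$ taken at
$a\sim1/F$.

At $u=0$ the saddle is the Einstein one, with $b=a$. Switching on $u$ changes
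$X$ by $O(\delta)$ and $H$ by a fraction $O(u/H^2)$. On the slow-roll attractor
the latter change accumulates over at most $L\equiv\ln(H_*/F)$ $e$-folds.
Integrating Eq.~(\ref{HF}) over $u$ therefore gives
\begin{equation}
\ln P=\ln P_{\rm GR}+4\pi^2\,\mathrm{Im}\int dt\,a^3U\,,
\end{equation}
with the integral evaluated on the Einstein saddle. The remainder is smaller
than $u/(F^3H)$ by a factor $O(\delta+Lu/H^2)$.

For $aH\gg1$ we can now move the contour to real $a$. The cap $aH\lesssim1$
contributes $O(u/H^4)$. So does each later $e$-fold, through the decaying
imaginary part of the saddle. These terms are suppressed by $(F/H)^3$. Apart
from them the range $Fa>1$ contributes nothing, because $U$ is real there. What
remains is the range $1/H_*\ll a<1/F$, in which $dt\simeq da/(aH)$ is real and
$U$ is complex. With $x=Fa$ we obtain
\begin{equation}
\ln P\simeq\frac{8\pi^2}{H_*^2}-\kappa\left\langle\frac1H\right\rangle,
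\qquad\kappa=\frac{4\pi^2}{F^3}\int_0^1 w\,dx\,.
\label{main}
\end{equation}
The brackets denote the normalized average over $0<x<1$ with the weight
\begin{equation}
w(x)=-x^2\,\mathrm{Im}\,U=\frac{2u\,x^4(1-x^2)^{3/2}}{(1+x^2)^{5/2}}\geq0\,.
\end{equation}

This is our main result. The imaginary part of $U$ damps the wavefunction until
the St\"uckelberg time becomes real, and a faster expansion leaves less time
for the damping. The new term involves only the real expansion history near
$a=1/F$, so it also applies when that radius is reached after inflation.
Histories that recollapse earlier never become classical. Since
$\kappa\sim u/F^3$, the last condition in Eq.~(\ref{par}) reads $\kappa F\ll1$.
\textit{Any value of $\kappa$ is thus compatible with arbitrarily small $m$ and
$F$.}

Equation~(\ref{main}) implies a lower bound on the number of $e$-folds that
does not depend on the shape of $V$. Like SYZ, we compare histories that begin
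with inflation. Let inflation end at $a=a_e$ and $H=H_e\gg H_\Lambda$, and let
$N=\ln(a_eH_*)$. Then $\dot a\leq a_eH_e\leq e^N$ until the late-time
acceleration begins. After that $H\leq\sqrt3H_\Lambda$, for matter of
nonnegative pressure. Using also $H_*\geq H_e$, we find
\begin{equation}
\ln P\leq\frac{8\pi^2}{H_e^2}-\kappa\langle x\rangle
\min\left(\frac{e^{-N}}{F},\frac1{\sqrt3H_\Lambda}\right),
\label{upper}
\end{equation}
where $\langle x\rangle$ is a number of order one. On the other hand, a history
that is still inflating at $a=1/F$ has $\ln P\geq-\kappa/H_e$.

Suppose that the potential allows such a history and that
$\kappa H_e\gtrsim1$. The second entry in Eq.~(\ref{upper}) then cannot be the
relevant one for the most probable history, which must obey
\begin{equation}
N\geq\ln\frac{H_e}{F}-\ln\frac{1+8\pi^2/(\kappa H_e)}{\langle x\rangle}\,.
\label{bound}
\end{equation}
Shorter histories are suppressed by an exponential of $e^{-N}$. The horizon and
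flatness problems require only $N\gtrsim\ln(H_e/H_0)-\ln(a_0/a_e)$, where $0$
denotes the present time. Since $F\ll H_0$, Eq.~(\ref{bound}) exceeds this by a
wide margin. For $H_e\sim10^{13}$~GeV and $F\sim10^{-44}$~GeV it gives
$N\gtrsim130$.

The peak can be located explicitly for the Starobinsky
potential~\cite{Starobinsky},
$V\simeq3H_\infty^2(1-e^{-\sqrt{2/3}\,\phi})^2$. At $n\gg1$ $e$-folds before
the end of inflation, $H\simeq H_\infty[1-3/(4n)]$. The first term of
Eq.~(\ref{main}) is evaluated at $n=N$, and the second at $n=N-L+O(1)$. To
leading order in $1/n$, and up to a constant,
\begin{equation}
\ln P\simeq\frac{12\pi^2}{H_\infty^2}
\left(\frac1N-\frac{\gamma^2}{N-L}\right),\qquad
\gamma^2\equiv\frac{\kappa H_\infty}{16\pi^2}\,.
\label{Star}
\end{equation}
For every $0<\gamma<1$ this has a unique maximum on $N>L$. Its position and
variance are
\begin{equation}
N_{\rm m}=\frac{L}{1-\gamma}\,,\qquad
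(\Delta N)^2=\frac{\gamma H_\infty^2N_{\rm m}^3}{24\pi^2(1-\gamma)}\,.
\end{equation}

At fixed $\gamma$ and large $L$ this is the global maximum over inflationary
histories. Indeed, for $N-L=O(1)$ the second term of Eq.~(\ref{main}) costs
$O(\gamma^2/H_\infty^2)$, while the first gains only $O(1/LH_\infty^2)$. Still
shorter histories are excluded by Eq.~(\ref{bound}). For example,
$\gamma=1/2$, $L\simeq130$ and $H_\infty\simeq6\times10^{-6}$ give
$N_{\rm m}\simeq260$ and $\Delta N\sim10^{-3}$.

For $\gamma\geq1$ the probability (\ref{Star}) increases monotonically with
$N$. A large $\kappa$ can also remove the preference for empty de Sitter space.
That saddle has $\ln P=8\pi^2/H_\Lambda^2-\kappa/H_\Lambda$, which lies below
$-\kappa/H_e$ when $\kappa\geq16\pi^2/H_\Lambda$. For small enough $F$ this
range is consistent with Eq.~(\ref{par}).

\section{Light graviton without a trigger}

We now examine the graviton on these backgrounds. Its mass will be much smaller
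than $H$, so we treat the St\"uckelberg perturbations as test fields on the
unperturbed metric. This is the limit $m,u\to0$ at fixed $\delta$, in which
their stress tensor vanishes.

\medskip
\noindent(1) \textit{Mass and stability}: Let $\varphi^0=f+\pi$, and displace
the spatial St\"uckelberg fields by a vector $\xi^i$ on the unit sphere. In
orthonormal frames the derivative of the St\"uckelberg map has time-time entry
$r+\dot\pi$ and mixed entries $p=\nabla\pi/a$ and $q=b\dot\xi$. Let $X_i$ be
the singular values of its spatial block.

A $2\times2$ block with diagonal entries $r,X$ and mixed entries $p,q$
contributes to $1-\mathcal K$ a block with trace $\sqrt{(r+X)^2-(p+q)^2}$ and
determinant $rX-pq$. The potential is linear in these two quantities, with
coefficients $J$ and $Z\equiv m^2(1-X^2)$. To second order, therefore,
\begin{eqnarray}
\mathcal V&=&m^2e_2+m^2(r+\dot\pi)(e_3-e_2)+U\nonumber\\
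&&-\frac\mu2(p+q)^2-Z\,p\cdot q\,,\qquad\mu\equiv\frac{J}{r+X}\,,
\label{V2}
\end{eqnarray}
where $e_n=e_n(1-X_i)$. We write
\begin{equation}
X_i=\frac{b(f+\pi)}{a}\,(1+\theta)^{1/3}e^{\Sigma_i}\,,\qquad
\sum_i\Sigma_i=0\,.
\end{equation}
Here $1+\theta$ is the Jacobian of the spatial map, so $\theta$ integrates to
zero over the sphere. The terms of $\mathcal V$ quadratic in the strain are
$m_T^2(\sum_i\Sigma_i^2/2-\theta^2/3)$, where
\begin{equation}
m_T^2=m^2X(X+r-2)\,.
\end{equation}
The same coefficient is the squared mass of the tensor modes, whose kinetic
term is that of Einstein gravity.

We expand in harmonics with $k^2=l(l+2)$ and $l\geq2$. For transverse $\xi^i$
the integrated shear $\sum_i\Sigma_i^2$ is $(k^2-3)\xi^2/2$. For
$\xi_i=\nabla_i\xi$ it is $2k^2(k^2-3)\xi^2/3$, and $\theta=-k^2\xi$. The
vector and scalar Lagrangians are then
\begin{eqnarray}
L_V&=&\frac{a^3}2\left[\mu b^2\dot\xi^2-\frac{m_T^2}2(k^2-3)\,\xi^2\right],
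\label{LV}\\
L_S&=&\frac{a^3}2\Bigl[\mu k^2\Bigl(\frac\pi a+b\dot\xi\Bigr)^2-2Ak^2\pi\xi
\nonumber\\
&&\qquad+B\pi^2+2m_T^2k^2\xi^2\Bigr]\,.
\label{LS}
\end{eqnarray}
To find $A$, note that the $\dot\pi\theta$ and $p\cdot q$ terms combine into
$-a^3XZ\,d(\pi\theta)/dt$. Integrating by parts and using
$a\dot X=sr-X\dot a$, we obtain
\begin{eqnarray}
A&=&\frac1{a^3}\frac{d(a^3XZ)}{dt}-\frac sa\left[J+rZ+2m^2X(1-rX)\right]
\nonumber\\
&=&\frac{2m^2X(\dot a-s)-Js}{a}\,.
\end{eqnarray}
The coefficient $B$ is the $f$ derivative of the homogeneous equation of motion
$3J(\dot a-s)/a-dU/df$,
\begin{equation}
B=\frac{6m^2s(\dot a-s)}{a^2}-3JF^2X-\frac{d^2U}{df^2}\,.
\end{equation}
The field $\pi$ is auxiliary. Eliminating it gives
$L_S=a^3(\mathcal T\dot\xi^2-\mathcal G\xi^2)/2$, where
\begin{eqnarray}
\mathcal T&=&\frac{\mu k^2b^2B}{D}\,,\qquad D\equiv B+\frac{\mu k^2}{a^2}\,,
\nonumber\\
\mathcal G&=&\frac{k^4A^2}{D}-2m_T^2k^2
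+\frac1{a^3}\frac d{dt}\left(\frac{a^3k^4\mu XA}{D}\right).
\label{TG}
\end{eqnarray}
As a check, consider a de Sitter background with $s=\dot a$, $r=X$, $U=0$ and
$J>0$. There Eq.~(\ref{TG}) gives unit sound speed at large $k$, and $B<0$.
This is the Higuchi ghost of a light graviton~\cite{Higuchi}.

Our backgrounds have $\dot a\gg s$ instead. We consider the classical era
$s\gg F/H$, which omits only the immediate neighborhood of the turning point.
By Eq.~(\ref{X}) and property (ii), $J>0$ and hence $\mu>0$. To leading order
in $X-1$ we have $r\simeq\dot a/s$ and
\begin{equation}
m_T^2\simeq m^2\frac{\dot a-s}{s}\,,\quad
B\simeq\frac{6s^2}{a^2}m_T^2\,,\quad
\frac{A^2}B\simeq\frac23m_T^2\,.
\end{equation}
All three are positive, so no mode is a ghost at any $l\geq2$.

Moreover, $\mu/(a^2B)\simeq(X-1)/(3a^2H^2)\ll1$ and
$\mu/A\simeq(X-1)s/(aH^2)$. The latter makes the last term of $\mathcal G$
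smaller than the first by a factor $O(\delta)$, uniformly in $k$. The
frequencies are therefore
\begin{equation}
\omega_V^2\simeq\frac{(r^2-1)(k^2-3)}{4(X-1)\,a^2}>0\,,\qquad
\omega_S^2\simeq\frac43\,\omega_V^2\,,
\label{omega}
\end{equation}
and there is no gradient instability. Stability near the branch $J=0$ was found
earlier for open universes with a flat fiducial metric~\cite{dRFT,KGK}. The
analysis of Ref.~\cite{KGK} includes metric perturbations and gives the same
ratio $4/3$.

For $Fa\gg1$ the graviton mass is
\begin{equation}
m_T\simeq2\sqrt{FH}\ll H\,.
\end{equation}
With the numbers used above, it is about $10^{-6}$~eV during inflation and
below $10^{-33}$~eV today. The same constants $m$, $F$ and $u$ apply at all
times.

\medskip
\noindent(2) \textit{Initial state}: A stable mode could still have an inverted
Gaussian wavefunction. To exclude this we fix $l$ and use the WKB
approximation, which is controlled by $\delta\to0$. By Eqs.~(\ref{X}) and
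(\ref{omega}), both frequencies have the form
\begin{equation}
\omega\propto\frac{H^2}{s\sqrt{(\dot a+s)\,U'}}\,,
\label{phase}
\end{equation}
with a positive coefficient. Let $\Phi=i\int\omega\,dt$, measured from the
pole. The solution $\xi\propto e^{\Phi}$ gives
$\Psi\propto\exp(-a^3\mathcal T\omega\xi^2/2)$, with $\mathcal T=\mu b^2$ for
vectors. This is the adiabatic ground state. The solution $e^{-\Phi}$ gives the
inverted Gaussian.

Near the pole $J=2iF^2U'(i)/(3H^2)$. In terms of $y^2=m^2H^2a^2/J$ we have
\begin{eqnarray}
&&\mu=J/2\,,\qquad m_T^2=J(1-y^2/2)\,,\nonumber\\
&&A=-iJ(1+y^2)/a\,,\qquad B=3Jy^2/a^2\,.
\end{eqnarray}
After setting $dt=-i\,da$ and $\pi=ia\chi$, Eqs.~(\ref{LV}) and (\ref{LS}) give
equations in $y$ with real coefficients. Their regular solutions start as
$\xi=y^{l-1}$ and $\xi=y^{l-2}$, respectively. They are thus real for real $y$,
which by property (iii) is the ray $\arg a=3\pi/8$. At large $y$ they
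oscillate, so they contain $e^{\Phi}$ and $e^{-\Phi}$ with equal moduli.

This ray is joined to the classical era by a path along which
$\mathrm{Re}\,\Phi$ increases. The path has four parts, on each of which the
phase of $d\Phi$ follows from Eq.~(\ref{phase}).

\noindent(a) For $|aH|\ll1$, $\Phi\propto e^{-7\pi i/8}a$. We rotate to the
imaginary $a$ axis and move up along it, where $\arg d\Phi=-3\pi/8$.

\noindent(b) For $1/H\ll|a|\ll1/F$,
$\Phi=\mathrm{const}-Ce^{-i\pi/8}a^{-1/2}$ with $C>0$. The real part of
$e^{-i\pi/8}a^{-1/2}$ is positive in the whole quadrant. We can therefore
spiral outward to the real axis with $\mathrm{Re}\,\Phi$ increasing.

\noindent(c) On the real axis below $1/F$, $\arg d\Phi=-\frac12\arg U'$. By
property (iii) this lies between $-\pi/2$ and $0$.

\noindent(d) Near $s=0$, $\Phi-\mathrm{const}\propto i\sqrt s$. Its real part
increases as $\arg s$ goes from $\pi/2$ to $0$.

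The variation of $H$ changes these phases only at slow-roll order. The total
increase of $\mathrm{Re}\,\Phi$ diverges as $\delta\to0$, so the component
$e^{-\Phi}$ ends up exponentially small. The helicity-0 and helicity-1 modes
thus enter the classical era in their ground state.

\section{Conclusion}

On the branch of dRGT gravity studied by SYZ, a constant graviton mass leaves
the no-boundary probabilities of classical histories unchanged. A small
potential for the St\"uckelberg time changes them by the factor
$\exp(-\kappa\langle1/H\rangle)$. The most probable inflationary history then
lasts at least $\ln(H_e/F)-O(1)$ $e$-folds. The hierarchy that makes the
graviton light is also what makes inflation long, and neither a mass of
$10^{12}$~GeV nor a trigger is needed. The same potential supplies positive
kinetic terms for the three extra polarizations.

Several questions remain open. Our probabilities are tree-level results for
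$O(4)$-symmetric saddles, and we have not computed the corrections to the
widths of the curvature and tensor modes. The stability analysis is linear and
neglects the backreaction of the St\"uckelberg perturbations. The extra modes
are highly superluminal, and for so light a graviton the strong-coupling scale
lies below the inflationary $H$, so loop corrections are not under control. We
have not imposed the Kontsevich-Segal-Witten criterion~\cite{KSW}, which in
Einstein gravity is tied to the preference for small universes~\cite{Cotler},
and we do not expect our saddles to satisfy it. Finally, the potential
(\ref{U}) and its domain were chosen to have properties (i)--(iii). It would be
interesting to derive them from an underlying theory.

\end{document}
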